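# Exact ray equation and exact vortex beams of Dirac particles in magnetic lenses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact beam equation for a Dirac particle in an arbitrary static magnetic field is reduced to equations for one complex function, the spin direction shared by an infinite family of beams. For a round lens with any analytic on-axis field, the reduction gives a linear third-order ordinary differential equation, the exact form of the paraxial ray equation. Its solutions generate closed-form nonparaxial counterparts of the nodeless Laguerre-Gauss modes with any orbital angular momentum parallel to the spin. They are exact in a field that differs from the lens field only in the second order in the distance from the axis. This correction cannot be avoided: the only current-free fields that carry such a family are the uniform and monopole fields.

---

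A beam is called paraxial when its transverse momenta are small compared with its total momentum $P$. Most of the quantum theory of twisted electrons rests on this approximation. Silenko [1] removed it from the beam equation for free particles and for particles with $g=2$ and spin 1/2 or 1 in a *uniform* magnetic field. No explicit beam solution was given there. It was argued that the restored term leaves the transverse structure of Gaussian, Laguerre-Gauss, and Hermite-Gauss beams unchanged.

Real beams are focused by *nonuniform* fields. For a round lens with an arbitrary on-axis field $B(z)$, the paraxial problem has been solved by Melkani and van Enk [2] and by Filina and Baturin [3]. All Laguerre-Gauss modes are expressed through one solution of the Ermakov equation or, equivalently, of the linear second-order ray equation. The coupling of the spin to the fringe field has recently been added as a perturbation, again in the paraxial approximation [4]. Nonparaxial terms are available as series [5]. Exact vortex solutions are known in special geometries, notably in fields independent of $z$ [6,7]. To our knowledge, none is known for a general $B(z)$.

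In this paper, we derive the exact ray equation and use it to solve the exact beam equation in closed form for *every* analytic $B(z)$. An infinite family of beams is obtained in one and the same field, which agrees with the lens field through the first order in the distance from the axis. We then find all current-free fields, with or without axial symmetry, that carry such a family.

Several tools come from earlier work. Loss and Yau [8] recovered a vector potential from a spinor, and related inverse methods have been developed for the Dirac equation [7,9]. Holomorphic factors generate degenerate zero modes in two [10] and three [11] dimensions. The underlying geometry is that of shear-free congruences and semiconformal maps [12], whose axially symmetric case was studied by power series in Ref. [13].

We set $\hbar=c=1$ and use the cylindrical coordinates $r,\phi,z$. The position vector is $\mathbf x$, and $P=\sqrt{E^2-m^2}>0$.

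In any static magnetic field, the upper Foldy-Wouthuysen spinor of a Dirac particle with charge $e$ satisfies exactly [14]

$$
(\boldsymbol\pi^2-e\boldsymbol\sigma\cdot\mathbf B-P^2)\varphi=0,\qquad \boldsymbol\pi=-i\nabla-e\mathbf A. \tag{1}
$$

For a uniform field and $\varphi=e^{iPz}\Psi$, this is the equation of Ref. [1]:

$$
\Big(\nabla_\perp^2-ieB\partial_\phi-\frac{e^2B^2r^2}{4}+2es_zB+2iP\partial_z+\partial_z^2\Big)\Psi=0. \tag{2}
$$

The paraxial modes do not carry over to Eq. (2) literally. Let $\Psi=Q\exp[-\gamma(z)r^2]$ with $\operatorname{Re}\gamma>0$, where $Q$ is a polynomial in $x,y$ of degree $n$ with smooth $z$-dependent coefficients and leading part $Q_n$. The only term of degree $n+4$ in Eq. (2) is $\gamma'^2r^4Q_n$, so $\gamma'=0$. The terms of degree $n+2$ then give $\gamma=|eB|/4$. Thus, for any $s_z$, no diffracting or oscillating Gaussian, Laguerre-Gauss, or Hermite-Gauss profile is exact.

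A different property of the paraxial modes can be retained. Since $\boldsymbol\pi^2-e\boldsymbol\sigma\cdot\mathbf B=(\boldsymbol\sigma\cdot\boldsymbol\pi)^2$, every solution of Eq. (1) is a sum of two helicity states. We consider

$$
\boldsymbol\sigma\cdot\boldsymbol\pi\,\varphi=P\varphi. \tag{3}
$$

The other helicity follows by mirror reflection. The corresponding Dirac bispinor is $(\sqrt{E+m}\,\varphi,\sqrt{E-m}\,\varphi)$, and its current is $2P\mathbf S$ with $\mathbf S=\varphi^\dagger\boldsymbol\sigma\varphi$.

The nodeless paraxial modes of a lens are the powers $[(x+iy)/q(z)]^l$ multiplied by one common spinor function. Accordingly, we call two or more linearly independent solutions of Eq. (3) a *family* if they are proportional at every point, that is, if they have the same local spin direction.

Let $\varphi$ and $\zeta\varphi$ form a family. Near a point where $\varphi\ne0$ and $\nabla\zeta\neq0$, we choose the axes so that $\varphi=F\,(1,\mu)^T$. We put $\xi=x+iy$, $\partial=\partial/\partial\xi$, $\bar\partial=\partial/\partial\bar\xi$, and

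$$
X=\partial_z+2\mu\partial,\qquad N=2\bar\partial-2\mu^2\partial-2\mu\partial_z,\qquad \nu=X\mu. \tag{4}
$$

The operators $X$ and $N$ are the derivatives along the complex vectors

$$
\mathbf X=(\mu,-i\mu,1),\qquad \mathbf N=\big(1-\mu^2,\ i(1+\mu^2),\ -2\mu\big).
$$

These vectors obey $\mathbf N\times\mathbf X=i\mathbf N$ and $\operatorname{Re}\mathbf N\times\operatorname{Im}\mathbf N=(1+|\mu|^2)^2\mathbf n$, where $\mathbf n=\mathbf S/|\varphi|^2$.

Let $D_X=X-ie\mathbf A\cdot\mathbf X$, and define $D_N$ in the same way. The first row of Eq. (3), and its second row minus $\mu$ times the first, are

$$
D_XF=(iP-2\partial\mu)F,\qquad D_NF=\nu F. \tag{5}
$$

Hence $\zeta\varphi$ is also a solution if and only if $X\zeta=N\zeta=0$, that is, $\nabla\zeta=(\partial\zeta)\mathbf N$. In this case, $f(\zeta)\varphi$ is a solution for every holomorphic $f$.

Direct calculation gives

$$
[N,X]=2(N\mu)\partial+2\nu X,\qquad [N,\partial]=2(\partial\mu)X. \tag{6}
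$$

Applying the first commutator to $\zeta$, we find $N\mu=0$. Applying both commutators to $\mu$ then gives $N\nu=2\nu^2$ and $N\partial\mu=2\nu\,\partial\mu$. Furthermore,

$$
[D_N,D_X]-2\nu D_X=-ie\mathbf B\cdot(\mathbf N\times\mathbf X)=e\mathbf B\cdot\mathbf N.
$$

By Eq. (5), the left-hand side multiplies $F$ by

$$
-2N\partial\mu-X\nu-2\nu(iP-2\partial\mu)=-X\nu-2iP\nu .
$$

*Therefore, in an arbitrary static magnetic field, the spin direction of a family satisfies*

$$
N\mu=0,\qquad X^2\mu+2iP\,X\mu+e\mathbf B\cdot\mathbf N=0. \tag{7}
$$

For analytic $\mathbf B$ and $\mu$, these equations are also locally sufficient. They state that $X$ and $N$ are in involution and that Eqs. (5) are compatible, so the holomorphic Frobenius theorem supplies $\zeta$ and $F\neq0$.

We now turn to a round field. Near its axis,

$$
B_z=B(z)+O(r^2),\qquad B_x+iB_y=\tfrac12\,[-B'(z)+iJ(z)]\,\xi+O(r^3),
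$$

where $J$ is the axial value of $(\nabla\times\mathbf B)_z$. An axially symmetric spin direction has the form $\mu=h(z)\xi+O(r^3)$. We write $h=q'/(2q)$. Then

$$
X\mu=\frac{q''}{2q}\,\xi+O(r^3),\qquad X^2\mu=\frac{q'''}{2q}\,\xi+O(r^3).
$$

The terms linear in $\xi$ in the second of Eqs. (7) give

$$
q'''+2iPq''-2eBq'-eB'q=-ieJq. \tag{8}
$$

A lens has $J=0$, and we arrive at the *exact ray equation*

$$
\boxed{\,q'''+2iPq''-2eB(z)\,q'-eB'(z)\,q=0.\,} \tag{9}
$$

It is linear. Without $q'''$, it is the usual paraxial equation for the complex ray $x+iy=q(z)$. Multiplying Eq. (9) by $\bar q$ and taking the real part shows that

$$
K=2P\operatorname{Im}(\bar qq')+eB|q|^2-\operatorname{Re}(\bar qq'')+\tfrac12|q'|^2 \tag{10}
$$

is constant. The solutions that vanish at a given $z$ form a complex hyperplane in the three-dimensional space of solutions. Hence almost every solution has no real zeros.

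Each zero-free solution generates exact beams. Let $B(z)$ be real-analytic on a closed bounded interval $I$, and let $q$ solve Eq. (9) and have no zeros on $I$. Choose $d,M>0$ so that $h$ is holomorphic, with $|h|\le M$, within the complex distance $d$ from $I$. Consider the cylinder

$$
z\in I,\qquad r<r_0=\min\Big\{\frac1{2M},\ \sqrt{\frac d{2M}}\Big\}.
$$

In this cylinder, define $\tau$, $s$, $\mu$, and $\zeta$ by

$$
\tau=h(s)\,(1+r^2\tau^2),\qquad s=z+r^2\tau,\qquad \mu=\tau\xi,\qquad \zeta=\frac{\xi\,(1+r^2\tau^2)}{q(s)}. \tag{11}
$$

On the circle $|\tau|=2M$, the right-hand side of the first equation has modulus less than $2M$. By Rouché's theorem, there is exactly one root inside this circle, and it is simple. This root is analytic in $r^2$ and $z$, and $|\mu|<1$.

Let $W$ be any smooth real function with $W(0)=0$ and $W'(0)=K/4$. Put

$$
C=iPh+\tfrac12h'-h^2-\tfrac14eB,\qquad \Theta=Pz-\arg q(z)+r^2\operatorname{Im}C(z).
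$$

Our main result is the following. *The spinors*

$$
\boxed{\ \varphi_l=\zeta^{\,l}\,\frac{\sqrt{1+|\mu|^2}}{|q(s)|}\,e^{-W(|\zeta|^2)+i\Theta}\begin{pmatrix}1\\ \mu\end{pmatrix},\qquad l=0,1,2,\dots\ } \tag{12}
$$

*are exact solutions of Eqs. (1) and (3) in the cylinder, all with the same real axially symmetric potential*

$$
e\mathbf A=\frac{\operatorname{Im}(\varphi_0^\dagger\nabla\varphi_0)+\tfrac12\nabla\times\mathbf S_0-P\mathbf S_0}{|\varphi_0|^2},\qquad \mathbf S_0=\varphi_0^\dagger\boldsymbol\sigma\varphi_0. \tag{13}
$$

*Moreover,*

$$
\mathbf A=\tfrac12B(z)\,r\,\mathbf e_\phi+O(r^3), \tag{14}
$$

*so the field differs from that of the lens with on-axis field $B(z)$ by $O(r^2)$.*

To prove this, we first compute $\nabla\zeta$. Since $s-z=\mu\bar\xi$, we have off the axis

$$
\zeta=\frac{\xi+(s-z)^2/\bar\xi}{q(s)}.
$$

The equation for $\tau$ states precisely that this expression is stationary with respect to $s$. We may therefore differentiate it at fixed $s$. The result, which extends to the axis by continuity, is

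$$
\nabla\zeta=\frac{\mathbf N}{q(s)}. \tag{15}
$$

Equations (12) and (15) give

$$
\mathbf S_0=e^{-2W(|\zeta|^2)}\,\nabla\operatorname{Re}\zeta\times\nabla\operatorname{Im}\zeta, \tag{16}
$$

and hence $\nabla\cdot\mathbf S_0=0$.

We next use the argument of Loss and Yau [8]. The map $\mathbf a\mapsto(\boldsymbol\sigma\cdot\mathbf a)\varphi_0$ is injective on real vectors. Its image is the three-dimensional real space of spinors $\chi$ with $\operatorname{Im}(\varphi_0^\dagger\chi)=0$. For $\chi=(-i\boldsymbol\sigma\cdot\nabla-P)\varphi_0$, we have

$$
\operatorname{Im}(\varphi_0^\dagger\chi)=-\tfrac12\nabla\cdot\mathbf S_0=0.
$$

Thus $\chi=e(\boldsymbol\sigma\cdot\mathbf A)\varphi_0$ for a unique real $\mathbf A$. Multiplying by $\varphi_0^\dagger\boldsymbol\sigma$ and taking the real part gives Eq. (13). So $\varphi_0$ solves Eq. (3), and by Eq. (15) every $\zeta^l\varphi_0$ does as well. The potential is axially symmetric because $\varphi_0$ has $j_z=1/2$.

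It remains to prove Eq. (14). Let $F$ be the upper component of $\varphi_0$. By Eqs. (11) and (12), the coefficient of $r^2$ in $\ln|F|$ is

$$
\tfrac12|h|^2-2\operatorname{Re}(h^2)-\frac{K}{4|q|^2}.
$$

Equation (10) can be written as

$$
\frac K{|q|^2}=4P\operatorname{Im}h+eB-\operatorname{Re}(2h'+4h^2)+2|h|^2 .
$$

The coefficient therefore equals $\operatorname{Re}C$, and

$$
F=q(z)^{-1}\exp\big[iPz+Cr^2+O(r^4)\big]. \tag{17}
$$

Write $A_z=A_0(z)+O(r^2)$ and $A_x+iA_y=[A_1(z)+i\tilde B(z)/2]\,\xi+O(r^3)$, with real $A_0$, $A_1$, and $\tilde B$. On the axis, the first of Eqs. (5) gives $A_0=0$. The terms linear in $\xi$ in the second give

$$
2C-2h(iP-2h)-ieA_1+\tfrac12e\tilde B=h'+2h^2 .
$$

Inserting $C$, we obtain $\tilde B=B$ and $A_1=0$.

Finally, $\varphi_0$ and $\varphi_1$ form a family, so Eq. (8) holds in the constructed field. Since $q$ obeys Eq. (9), this field has $J=0$. Therefore $A_z=O(r^4)$, which completes the proof.

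The construction is exhaustive in the following sense. Suppose that an analytic round field with $J=0$ carries a family containing a state with $j_z=1/2$ that does not vanish on the axis. Then $\mu=\tau(u,z)\xi$ with $u=r^2$, and the equation $N\mu=0$ reads

$$
(1-u\tau^2)\,\partial_u\tau=\tau^3+\tau\,\partial_z\tau .
$$

It determines all Taylor coefficients of $\tau$ from $\tau(0,z)=h(z)$, so $\tau$ is given by Eq. (11). The condition $\nabla\cdot\mathbf S=0$ fixes $|F|$ up to a function of $|\zeta|^2$. The phase of $F$ is a choice of gauge, and the spinor determines $\mathbf A$. Near the axis, the field is thus one of the fields (13).

The solutions (12) show in what sense an exact beam keeps its transverse structure. Their current is $2P|\zeta|^{2l}\mathbf S_0$, so the current lines are the curves $\zeta=\mathrm{const}$. In each plane $z=\mathrm{const}$, the map $(x,y)\mapsto\zeta$ has the Jacobian $(1-|\mu|^4)/|q(s)|^2>0$. Hence $|\zeta|$ increases with $r$. The flux through a tube $|\zeta|<\rho$ contained in the cylinder is

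$$
2P\int_{|\zeta|<\rho}|\zeta|^{2l}e^{-2W(|\zeta|^2)}\,d^2\zeta \tag{18}
$$

at every $z$. For $K>0$ and $W=K|\zeta|^2/4$, this is exactly the Laguerre-Gauss distribution, in the variable $\zeta$ rather than in $(x+iy)/q(z)$. The near-axis width is $2|q|/\sqrt K$. By Eq. (17), the phase acquired along the axis in addition to $Pz$ is exactly $-(l+1)\arg q$.

Every nodeless paraxial mode with $l\ge0$ is a limit of these solutions, and in that limit the cylinder is much wider than the beam. To show this, fix the analytic function $\Omega=eB/P$ and let $P\to\infty$. Let $q_0$ solve the paraxial ray equation

$$
\Lambda q_0\equiv q_0''+i\Omega q_0'+\tfrac i2\Omega'q_0=0 .
$$

The quantity $K_0=2\operatorname{Im}(\bar q_0q_0')+\Omega|q_0|^2$ is constant, and it is positive for a normalizable mode. In particular, $q_0$ has no zeros on $I$.

Let $z_*$ be the midpoint of $I$ shifted by $2id$. Let $V$ be the convex hull of $z_*$ and the closed complex $d$-neighborhood of $I$. For small $d$, the functions $\Omega$ and $q_0$ are holomorphic on $V$, and $q_0\ne0$ there. Take the solution $q$ of Eq. (9) that agrees with $q_0$ at $z_*$ together with two derivatives. For $v=\Lambda q$, Eq. (9) becomes

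$$
v'+2iPv=p,\qquad p=i\big(\Omega q'+\tfrac12\Omega'q\big)',\qquad v(z_*)=0 .
$$

Therefore

$$
v(z)=\int_{z_*}^z e^{-2iP(z-t)}p(t)\,dt .
$$

On each segment from $z_*$ to $z\in V$, we have $\operatorname{Im}(t-z)\ge\delta|t-z|$ with a fixed $\delta>0$. Consequently, $\|v\|\le\|p\|/(2\delta P)$ in the maximum norm on $V$.

Gronwall's inequality for $\Lambda(q-q_0)=v$ bounds $q-q_0$ and its first two derivatives by $\mathrm{const}\cdot\|v\|$. Thus $\|p\|\le\mathrm{const}\cdot(1+\|v\|)$. For large $P$, it follows that $\|v\|=O(1/P)$ and that $q=q_0+O(1/P)$ on $V$ together with two derivatives.

Hence $r_0$ can be chosen independent of $P$, while $K=PK_0+O(1)$ and the width is of order $P^{-1/2}$. For $W=K|\zeta|^2/4$ and fixed $l$, the part of the full Laguerre-Gauss integral lying outside the cylinder is exponentially small in $P$. For $r=O(P^{-1/2})$, Eqs. (12) and (17) give

$$
\varphi_l=\frac{\xi^l}{q_0^{\,l+1}}\exp\Big[iPz+\Big(\frac{iPq_0'}{2q_0}-\frac{eB}4\Big)r^2\Big]\left[\begin{pmatrix}1\\0\end{pmatrix}+O(P^{-1/2})\right]. \tag{19}
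$$

These are the nodeless spin-up modes of the paraxial theory [2–4].

As an example, let $B$ be constant. Equation (9) has the solutions $1$ and $e^{i\kappa z}$, where $\kappa^2+2P\kappa+2eB=0$. For $P^2>2eB$, we take the root $\kappa=\sqrt{P^2-2eB}-P$ and put $W=K|\zeta|^2/4$.

For $eB>0$, the choice $q=1$ gives $\mu=0$ and the lowest Landau states in the strictly uniform field [6]. The choice $q=1+\epsilon e^{i\kappa z}$ with $0<|\epsilon|<1$ gives exact counterparts of the spatially oscillating beams of Ref. [15]. Their period is

$$
\frac{2\pi}{P-\sqrt{P^2-2eB}}
$$

instead of the paraxial value $2\pi P/(eB)$.

For $eB<0$, the choice $q=e^{i\kappa z}$ gives $K=|eB|+\kappa^2/2$ and

$$
\tau=\frac{i\kappa}{1+\varrho},\qquad \zeta=\frac{2\xi\,e^{\varrho-1-i\kappa z}}{1+\varrho},\qquad \varrho=\sqrt{1+\kappa^2r^2}.
$$

Here the field and the beams are smooth in all space, and the flux is finite. The longitudinal wave numbers $P-(l+1)\kappa$ are exactly equidistant.

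The field (13) generally requires a current density of order $r$ off the axis. One may ask whether a different correction, perhaps without axial symmetry, could avoid all currents. It cannot. *If $\nabla\times\mathbf B=0$ in a connected region and Eq. (3) has a family there, then $\mathbf B$ is either uniform (possibly zero) or a monopole field, $\mathbf B\propto(\mathbf x-\mathbf x_0)/|\mathbf x-\mathbf x_0|^3$. Wherever $\mathbf B\ne0$, the spin of the family is directed along the field line.*

For the proof, write locally $e\mathbf B=\nabla\Phi$ with a real harmonic function $\Phi$, and choose an analytic $\mathbf A$. The system (3) is elliptic, so $\varphi$, $\mu$, and $\zeta$ are analytic. It therefore suffices to work near one generic point.

Suppose first that $\nu\equiv0$ and $\mathbf B\not\equiv0$. Equation (7) gives $\mathbf B\cdot\mathbf N=0$. Since $\mathbf B$ is real, $\mathbf B=b\,\mathbf n$, and $\mathbf n$ is normal to the surfaces $\Phi=\mathrm{const}$.

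The equations $X\mu=N\mu=0$ mean that $\nabla\mu\times\nabla\zeta=0$, a condition independent of the choice of axes. At any given point, rotate the axes so that $\mu=0$. At that point,

$$
\partial_z\mu=\bar\partial\mu=0,\qquad d(n_x+in_y)=2\,d\mu,\qquad 0=\mathbf n\cdot\nabla\times\mathbf n=4\operatorname{Im}\partial\mu .
$$

Thus the field lines are straight, and $d\mathbf n$ is a multiple of the identity on the tangent plane. The equipotential surfaces are therefore umbilic, so they are parts of planes or spheres. Hence $\mathbf n$ is constant or radial. The equations $\nabla\times\mathbf B=0$ and $\nabla\cdot\mathbf B=0$ then give the two stated fields. Both do satisfy Eq. (7), and so carry families.

Suppose now that $\nu\not\equiv0$. We continue all functions to a complex neighborhood of a real point where $\nu\neq0$, and put $\eta=1/\nu$. We have

$$
N\zeta=X\zeta=N\mu=0,\qquad \partial\zeta\neq0,\qquad X\mu\ne0,\qquad N\eta=-2 .
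$$

Hence $\zeta,\mu,\eta$ are local coordinates, and $N=-2\partial_\eta$.

The function $\xi-2\mu z-\mu^2\bar\xi$ is annihilated by $N$, so it is a function $\omega(\zeta,\mu)$. Applying $X$ twice to this relation, we obtain

$$
\omega=\xi-2\mu z-\mu^2\bar\xi,\qquad \omega_\mu=-2(z+\mu\bar\xi),\qquad \eta=-\bar\xi-\tfrac12\omega_{\mu\mu}, \tag{20}
$$

where subscripts denote partial derivatives. Put $R=\omega_\zeta$ and $c=\omega_{\mu\mu\mu}/2$. One more application of $X$ gives $X\eta=-c/\eta$. Applying $\partial$ to the three relations (20) gives

$$
R\,\partial\zeta=1,\qquad \partial\mu=\frac{R_\mu}{2R\eta},\qquad \partial\eta=-\frac{R_{\mu\mu}}{2R}-c\,\partial\mu .
$$

In the new coordinates, therefore,

$$
X=\frac1\eta(\partial_\mu-c\,\partial_\eta),\qquad \partial=\frac1R\,\partial_\zeta+\frac{R_\mu}{2R}X-\frac{R_{\mu\mu}}{2R}\,\partial_\eta . \tag{21}
$$

We also need the operator identity

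$$
\nabla^2=X^2+2(N-\nu)\,\partial, \tag{22}
$$

which follows directly from Eq. (4).

The second of Eqs. (7) now reads $2\Phi_\eta=c/\eta^3+2iP/\eta$. Hence

$$
\Phi=iP\ln\eta-\frac{c}{4\eta^2}+G(\zeta,\mu). \tag{23}
$$

By Eqs. (21) and (22), $\nabla^2\Phi$ is a Laurent polynomial in $\eta$ whose coefficient of $\eta^{-6}$ is $-2c^3$. Since $\nabla^2\Phi=0$, we have $c=0$. Thus $\omega$ and $R$ are polynomials in $\mu$ of degree at most two. The remaining terms are

$$
\nabla^2\Phi=-\frac{2G_\zeta}{R\eta}+\frac{(RG_\mu)_\mu-iPR_{\mu\mu}}{R\eta^2}.
$$

It follows that $G$ depends on $\mu$ alone and that, for some function $k$,

$$
G'(\mu)=\frac{iPR_\mu+k(\zeta)}{R(\zeta,\mu)}. \tag{24}
$$

We show that such a $\Phi$ cannot be real. Since $\omega$ is quadratic in its second argument, Eqs. (20) give, for every constant $a$,

$$
\eta\,(\mu-a)^2=\xi-2az-a^2\bar\xi-\omega(\zeta,a). \tag{25}
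$$

Every pole $a$ of $G'$ is a zero of $R(\zeta,\cdot)$, of at least the same order, for all $\zeta$. Hence $\omega(\zeta,a)$ is constant, and $\eta(\mu-a)^2$ is a nonconstant affine function of $\mathbf x$. If the pole is double, the derivative of Eq. (25) with respect to $a$ shows that $\eta(\mu-a)$ is affine as well.

Let $\alpha_a$ be the residues of $G'$. If $R_{\mu\mu}\not\equiv0$, then $G'\sim2iP/\mu$ at infinity, so $\sum_a\alpha_a=2iP$. If $R_{\mu\mu}\equiv0$, then $\eta$ itself is a nonconstant affine function, by Eq. (20). A polynomial part of $G'$ can occur only if $R_\mu\equiv0$. It is then a constant $\beta_\infty$, and $\eta\mu$ is affine. Integrating Eq. (24), we obtain

$$
\Phi=\Big(iP-\tfrac12\sum_a\alpha_a\Big)\ln\eta+\tfrac12\sum_a\alpha_a\ln\big[\eta(\mu-a)^2\big]+\sum_a\frac{\beta_a}{\mu-a}+\beta_\infty\mu+\mathrm{const},
$$

where $\beta_a\neq0$ only at a double pole.

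In every case, each logarithm that actually occurs has a nonconstant affine argument, and the coefficients of the logarithms add up to $iP$. The other terms are ratios of affine functions with nonconstant denominators. Therefore $\mathbf x\cdot\nabla\Phi$ is a rational function of $\mathbf x$ that tends to $iP$ along a generic real ray. But this function is real on an open subset of $\mathbb R^3$, and hence wherever it is finite. This contradicts $P\neq0$ and completes the proof.

This result resembles Scherzer's theorem [16], by which a static round lens without charges or currents in the beam cannot be free of spherical aberration. The obstruction found here applies to exact wave functions and does not assume axial symmetry. It also shows that the oscillating families cannot exist in a strictly uniform field.

To summarize, we have obtained the exact equations (7) for families of Dirac beams in an arbitrary static magnetic field, the exact ray equation (9), and the closed-form beams (12) for every analytic on-axis field. The beams have an exactly Laguerre-Gauss flux distribution in the variable $\zeta$ and reduce to the known paraxial modes at short wavelengths. The construction concerns spin 1/2 with $g=2$ and nodeless modes whose orbital angular momentum is parallel to the spin; modes with radial nodes are not covered. In general, it holds in a cylinder about the axis and needs an $O(r^2)$ field correction that depends on $P$ and $q$, but not on $l$. Such a correction is necessary for every lens whose field is neither uniform nor that of a monopole.

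---

[1] A. J. Silenko, *Exact quantum-mechanical equations for particle beams*, arXiv:2206.14901.

[2] A. Melkani and S. J. van Enk, *Electron vortex beams in non-uniform magnetic fields*, arXiv:2011.11729.

[3] N. V. Filina and S. S. Baturin, *Universal analytic solution for the quantum transport of structured matter-waves in magnetic optics*, arXiv:2509.03264.

[4] S. V. Gatalina and S. S. Baturin, *Fringe field induced spin-OAM mixing of twisted electrons*, arXiv:2607.03002.

[5] R. Jagannathan, arXiv:physics/9803042; S. A. Khan and R. Jagannathan, arXiv:2009.13943.

[6] K. van Kruining, A. G. Hayrapetyan, and J. B. Götte, Phys. Rev. Lett. **119**, 030401 (2017).

[7] A. G. Campos and R. Cabrera, arXiv:1911.00333; A. G. Campos, K. Z. Hatsagortsyan, and C. H. Keitel, Phys. Rev. Research **3**, 013245 (2021).

[8] M. Loss and H.-T. Yau, Commun. Math. Phys. **104**, 283 (1986).

[9] J. Oertel and R. Schützhold, *Inverse approach to solutions of the Dirac equation for space-time dependent fields*, arXiv:1503.06140.

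[10] Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).

[11] C. Adam, B. Muratori, and C. Nash, Phys. Lett. B **485**, 314 (2000); L. Erdős and J. P. Solovej, Rev. Math. Phys. **13**, 1247 (2001).

[12] P. Baird and J. C. Wood, *Harmonic morphisms, conformal foliations and shear-free ray congruences*, arXiv:dg-ga/9603005.

[13] P. Baird and E. Ghandour, *A class of analytic pairs of conjugate functions in dimension three*, arXiv:1707.00122.

[14] K. M. Case, Phys. Rev. **95**, 1323 (1954).

[15] L. Zou, P. Zhang, and A. J. Silenko, Phys. Rev. A **103**, L010201 (2021).

[16] O. Scherzer, Z. Phys. **101**, 593 (1936).
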